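\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{auxremark}[equation]{Remark}
\newenvironment{remark}{\begin{auxremark}}{\hfill$\diamondsuit$\end{auxremark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\EE}{\mathcal E}
\newcommand{\Ent}{\operatorname{Ent}_\mu}
\newcommand{\Var}{\operatorname{Var}_\mu}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Log-Sobolev, Lyapunov and hitting times.]{Logarithmic Sobolev inequalities, Lyapunov conditions and hitting times: a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cattiaux and Guillin \cite{CG} characterized the logarithmic Sobolev inequality for a diffusion by Lyapunov conditions and by generalized exponential moments of hitting times. We give a short proof of their theorem.
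\begin{itemize}
\item The direct implications come from one $\LL^2$ bound on a Feynman-Kac semi-group.
\item The converse under a curvature bound comes from one integration by parts, applied to the Lyapunov function and then to $P_t|f|$. No optimal transport is needed.
\end{itemize}
The other converse in \cite{CG} is false as stated, already in $\R^2$. We give a counterexample, and a short proof under a condition implied by the inequality on which the original argument relies. We also show that the curvature bound has to come with a condition on the boundary, when there is one.
\end{abstract}

\maketitle

\section{Introduction}

Consider, on a smooth, connected and unbounded open set $D\subset\R^d$, the operator
$$Lf=\frac12\sum_{i,j}(\sigma\sigma^*)_{ij}\,\partial^2_{ij}f+Z\cdot\nabla f\,,\qquad \sigma\in C_b^\infty(\bar D),\quad Z\in C^\infty(\bar D)\,.$$
It generates a diffusion $X$, normally reflected at $\partial D$, with semi-group $P_t$. We write $\partial_n$ for the outer normal derivative and $T_U$ for the hitting time of $U$. Open sets are understood relative to $\bar D$.

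The framework is that of \cite{CG}. The operator is either uniformly elliptic, or uniformly strongly hypo-elliptic with a non characteristic boundary, and there is an invariant probability measure $\mu=e^{-V}dx$. Thus $V$ is smooth, and $T_U$ is almost surely finite for every starting point and every non-empty open $U$. We put
$$\Gamma(f)=\tfrac12|\sigma^*\nabla f|^2,\qquad \EE(f)=\mu(\Gamma(f)),\qquad \Ent(g)=\mu(g\ln g)-\mu(g)\ln\mu(g)\,.$$
On the domain $\mathcal D(L)$ of the generator in $\LL^2(\mu)$ one has $\EE(f)=-\mu(fLf)$. A \emph{test function} is a compactly supported Lipschitz function on $\bar D$. The letter $C$ denotes a constant which may change from line to line.
\medskip

Lyapunov functions were linked to the Poincar\'e inequality in \cite{BCG,BBCG}, and hitting times were added to the picture in \cite{CGZ}. For the logarithmic Sobolev inequality, sufficient Lyapunov conditions were given in \cite{CGWW,CGW}, and the necessity of the quadratic one is due to Liu \cite{Liu}. Theorem 1.2 of \cite{CG} gathers and extends these results. To state it, let $h$ be a smooth function on $\bar D$ going to $+\infty$ at infinity, and consider the following properties.
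\begin{enumerate}
\item[$(L_h)$] There are a smooth function $W\geq w>0$, with $\partial_nW=0$ on $\partial D$, and constants $\lambda,b>0$ such that
$$LW\leq-\lambda\,h\,W+b\,.$$
\item[$(T_h)$] There are a non-empty bounded connected open set $U$ and $\theta>0$ such that for all $x$,
$$u_{U,\theta h}(x):=\E_x\Big(\exp\int_0^{T_U}\theta\,h(X_s)\,ds\Big)<+\infty\,.$$
\item[(HLS4)] For some constant $C_{LS}$, $\Ent(f^2)\leq C_{LS}\,\EE(f)$.
\item[(HLS5)] For some $C_E>0$, $\Ent(P_tg)\leq e^{-C_Et}\,\Ent(g)$ for all $t\geq0$ and all probability densities $g$ of finite entropy.
\end{enumerate}
By the usual approximations it makes no difference whether (HLS4) is required on $\mathcal D(L)$, on its smooth elements or on test functions. As in \cite{CG}, we call (HLS1) and (HLS2) the properties $(L_h)$ and $(T_h)$ for $h=|x|^2$. For $h=V$ we call them (HLS1') and (HLS2').

\begin{theorem}\label{main}
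The following implications hold.
\begin{itemize}
\item[1)] $(HLS5)\Leftrightarrow(HLS4)\Rightarrow(HLS1)\Leftrightarrow(HLS2)$.
\item[1')] If $V\to+\infty$ at infinity and $\mu(e^{aV})<+\infty$ for some $a>0$, then $(HLS4)\Rightarrow(HLS1')\Leftrightarrow(HLS2')$.
\end{itemize}
In both cases $(HLS4)$ gives the hitting time property for every non-empty open set $U$, with $\theta$ depending on $U$.

Suppose now that $\mu$ is symmetric and that $L$ is uniformly elliptic.
\begin{itemize}
\item[2)] If $Ric+Hess\,V$ is bounded from below for the metric defined by $\sigma$, and if $D=\R^d$ or more generally $D$ is convex for this metric, then $(HLS1)$, $(HLS2)$, $(HLS4)$ and $(HLS5)$ are equivalent.
\item[2')] If $V$ is as in 1'), and if for some $p>2$, $\kappa\geq0$ and all test functions
$$(S)\qquad\quad \mu\big(|f|^p\,e^{-\kappa V}\big)^{2/p}\leq C\,\big(\EE(f)+\mu(f^2)\big)\,,$$
then $(HLS1')$, $(HLS2')$, $(HLS4)$ and $(HLS5)$ are equivalent.
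\end{itemize}
\end{theorem}

In 2), convex means that $\partial D$ has a non-negative second fundamental form and that the intrinsic distance satisfies $\dist(x,x_0)\leq C(1+|x|)$. For constant $\sigma$, every convex domain in the ordinary sense qualifies.

Parts 1) and 1') are those of \cite{CG}, and so is 2) when $D=\R^d$. The statement differs from that of \cite{CG} in two places. There, 2) carries no condition on the boundary, and 2') assumes $|\nabla V|\geq v>0$ at infinity in place of $(S)$. We do not prove these two stronger assertions, because they are false.

\begin{theorem}\label{counter}
Let $L=\Delta-\nabla V\cdot\nabla$.
\begin{itemize}
\item[a)] There is a smooth $V$ on $D=\R^2$ with $V\to+\infty$, $|\nabla V(x)|\geq2|x|$ and $\mu(e^{V/2})<+\infty$, for which $(HLS1')$ holds and $(HLS4)$ fails.
\item[b)] There is a smooth star-shaped domain $D\subset\R^2$ on which, for $V=|x|^2+\mathrm{const}$, $(HLS1)$ holds and $(HLS4)$ fails.
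\end{itemize}
\end{theorem}

Theorem \ref{main} covers what the arguments of \cite{CG} establish. For 2), they quote \cite{CGW}, which is set on a complete manifold. For 2'), they use a Nash inequality on the sets $\{V\leq r\}$ with a constant independent of $r$, and such an inequality implies $(S)$ (Lemma \ref{lemS}). The constant provided by \cite{CGWW} does depend on $r$, through the Hessian of $V$. The later weighted version in \cite{CGMZ} includes a growth condition on this Hessian. Lemma \ref{lemS} also shows that $(S)$ holds on $\R^d$ whenever $|\nabla V|\leq Ce^{cV}$, and that the original 2') is true in dimension one.
\medskip

Let us compare with the earlier proofs. In \cite{Liu,CG} the Lyapunov function is built with the Lax-Milgram theorem, and maximum principles give its positivity. In section \ref{direct} we go to the hitting times first, as was done for the Poincar\'e inequality in \cite{CGZ}. Wu's bound for Feynman-Kac semi-groups \cite{Wu} does this in a few lines, for all $U$ at once, and the resulting function is positive by construction.

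The main simplification is in section \ref{converse}. In \cite{CGW}, part 2) is deduced from a transportation inequality and the HWI inequality of Otto and Villani \cite{OV}. Liu \cite{Liu} avoids transportation by a heat flow argument in three steps. It combines Wang's Harnack inequality, the Bochner formula, a monotone functional and a comparison of the entropies of $P_t(f^2)$ and $(P_tf)^2$. We keep only the Harnack inequality, whose short proof is included. The rest is replaced by the observation that the integration by parts which everyone applies to $W$ can also be applied to $P_t|f|$. This device is due to Donsker and Varadhan \cite{DV}; to our knowledge it has not been used for the present problem. For 2'), Jensen's inequality replaces the theory of super-Poincar\'e inequalities. Theorem \ref{counter} is proved in section \ref{channels}.

\section{From the logarithmic Sobolev inequality to hitting times.}\label{direct}

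Symmetry is not used in this section. The equivalence $(HLS4)\Leftrightarrow(HLS5)$ is classical (\cite[Theorem 5.2.1]{BGL}). One has $\frac d{dt}\Ent(P_tg)=-4\,\EE(\sqrt{P_tg})$, and one uses Gronwall's lemma in one direction and the derivative at $t=0$ in the other.

\begin{proposition}\label{FK}
Assume $(HLS4)$. Let $h\geq0$ be continuous, with $\mu(e^{ah})<+\infty$ for some $a>0$, and let $U$ be a non-empty open set. Then $u_{U,\theta h}\in\LL^1(\mu)$ as soon as
$$\rho:=\int_{U^c}e^{\theta\,C_{LS}\,h}\,d\mu<1\,,$$
hence for all small $\theta>0$.
\end{proposition}

\begin{proof}
For a bounded $\phi$, the semi-group $Q^\phi_tg(x)=\E_x\big(g(X_t)\exp\int_0^t\phi(X_s)ds\big)$ has generator $L+\phi$ and domain $\mathcal D(L)$. By Jensen's inequality $\mu(\psi f^2)\leq\Ent(f^2)+\mu(f^2)\ln\mu(e^\psi)$. With $\psi=C_{LS}\,\phi$, $(HLS4)$ gives
$$\mu\big(f\,(L+\phi)f\big)\leq\frac{\ln\mu(e^{C_{LS}\phi})}{C_{LS}}\,\mu(f^2)\,.$$
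Differentiating $\|Q^\phi_tg\|_2^2$, we obtain Wu's bound $\|Q_t^\phi\|_{2\to2}\leq\mu(e^{C_{LS}\phi})^{t/C_{LS}}$.

Take $\phi_k=\theta\,(h\wedge k)\mathbf 1_{U^c}-k\mathbf 1_U$, so that $\mu(e^{C_{LS}\phi_k})\to\rho$. Before time $T_U$ the path stays in $U^c$, and Fatou's lemma yields
$$\E_\mu\Big(h(X_t)\,e^{\theta\int_0^th(X_s)ds}\,\mathbf 1_{t<T_U}\Big)\leq\liminf_k\,\mu\big(Q_t^{\phi_k}h\big)\leq\|h\|_2\;\rho^{t/C_{LS}}\,.$$
The integral of the left hand side over $t\geq0$ is $(\mu(u_{U,\theta h})-1)/\theta$, which is therefore finite. Finally $\rho\to\mu(U^c)<1$ as $\theta\to0$.
\end{proof}

Like \cite{CG}, we need local regularity theory to turn $u_{U,\theta h}$ into a Lyapunov function. Given a smooth $\phi$, a \emph{solution} in an open set $B$ is a smooth $v$ with $Lv+\phi v=0$ in $B$ and $\partial_nv=0$ on $B\cap\partial D$. We use two standard facts.
\begin{enumerate}
\item[(R1)] Each point has arbitrarily small neighborhoods $B$, with exit time $\tau$, such that $x\mapsto\E_x\big(g(X_\tau)\exp\int_0^\tau\phi(X_s)ds\big)$ is a solution in $B$ for every bounded Borel function $g$.
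\item[(R2)] (Harnack's theorem.) If an increasing sequence of non-negative solutions has an almost everywhere finite limit, this limit is a solution.
\end{enumerate}
See \cite{GT,Lie} for the elliptic case, and \cite{Bony,Cat} together with Remark \ref{bdry} for the hypo-elliptic one.

\begin{proposition}\label{LT}
Let $h$ be smooth and go to $+\infty$ at infinity. Then $(L_h)$ implies $(T_h)$. Conversely, if $u_{U,\theta h}$ is finite almost everywhere for some non-empty bounded open $U$ and some $\theta>0$, then it is finite outside $\bar U$ and $(L_h)$ holds.
\end{proposition}

\begin{proof}
Assume $(L_h)$, and choose a bounded connected open set $U$ containing $\{h\leq2b/(\lambda w)\}$. Outside $U$ we have $LW\leq-\theta hW$ with $\theta=\lambda/2$. By It\^o's formula $W(X_t)\exp\int_0^t\theta h(X_s)ds$, stopped at $T_U$, is a positive supermartingale. Hence $u_{U,\theta h}\leq W/w$.

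Conversely, write $u=u_{U,\theta h}$ and $\phi=\theta h$. Take $B$ as in (R1), with closure disjoint from $\bar U$. By the strong Markov property,
$$u(x)=\E_x\Big(u(X_\tau)\exp\int_0^\tau\phi(X_s)ds\Big)\,,\qquad x\in B\,.$$
Replacing $u(X_\tau)$ by $u(X_\tau)\wedge k$ gives solutions which increase to $u$. By (R2), $u$ is a solution outside $\bar U$. It is positive because $T_U<+\infty$.

Choose $R$ with $\bar U\cup\{h\leq0\}\subset\{|x|<R\}$. Stopping the process on the sphere of radius $R$ shows that $u(x)\geq\min_{|y|=R}u(y)>0$ for $|x|\geq R$. Let $0\leq\chi\leq1$ be smooth and compactly supported, with $\chi=1$ on $\{|x|\leq R\}$ and $\partial_n\chi=0$. Then $W=\chi+(1-\chi)u$ is smooth, bounded away from $0$, and $\partial_nW=0$. The function $LW+\theta hW$ is continuous with compact support, hence bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, 1) and 1')]
Let $h=|x|^2$ or $h=V$. Proposition \ref{LT} gives $(L_h)\Leftrightarrow(T_h)$.

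Assume $(HLS4)$. Then $\mu(e^{ah})<+\infty$ for some $a>0$. For $V$ this is a hypothesis. For $|x|^2$ it is Herbst's theorem (\cite[Proposition 5.4.1]{BGL}): under $(HLS4)$, $\mu(e^{aF^2})<+\infty$ for small $a$ whenever $\Gamma(F)$ is bounded. Adding a non-negative constant to $h$ only strengthens $(L_h)$ and $(T_h)$, so we may assume $h\geq0$. Given $U$, choose a ball $U_0$ with $\bar U_0\subset U$. By Propositions \ref{FK} and \ref{LT}, $(L_h)$ holds and, for small $\theta$, $u_{U_0,\theta h}$ is finite outside $\bar U_0$. Since $u_{U,\theta h}\leq u_{U_0,\theta h}$, and $u_{U,\theta h}=1$ on $U$, the function $u_{U,\theta h}$ is finite everywhere.
\end{proof}

\begin{remark}\label{bdry}
This remark only concerns a degenerate $L$ with a boundary. Bony's Harnack inequality is an interior statement, so let us check (R2) at a point of $\partial D$. By hypo-ellipticity up to the boundary (\cite[Section 4]{Cat}), it suffices to bound the sequence in $\LL^1$ near this point.

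Use coordinates $(x',x_d)$ centered there, with $D=\{x_d>0\}$ and $\partial_n=-\partial_d$. The coefficient $A$ of $\partial_d^2$ in $L$ is positive. For a solution $v\geq0$, Green's formula reads
$$\int v\,(L^t+\phi)\varphi\,dx+\int_{x_d=0}v\,M\varphi\,dx'=0\,,$$
where $L^t$ is the formal adjoint and $M-A\partial_d$ is a tangential operator of order one. Take $\psi=(\delta+x_d-|x'|^2)_+$ and $\varphi=\psi^3\chi(x_d)$, with $\chi=1$ on $[0,\delta]$ and $\chi=0$ beyond $2\delta$. Both $\psi$ and $|x'|^2$ are at most $3\delta$ on the support of $\varphi$. So for small $\delta$ we have $M\varphi\geq0$ on the boundary, and $(L^t+\phi)\varphi\geq A\psi$ for $x_d\leq\delta$. Hence $\int_{x_d\leq\delta}A\psi v\,dx\leq C\int_Kv\,dx$ for a compact $K\subset D$, and the interior result bounds the right hand side.
\end{remark}

\section{Back to the logarithmic Sobolev inequality.}\label{converse}

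From now on $\mu$ is symmetric and $L$ is uniformly elliptic. Let $u>0$ be smooth with $\partial_nu=0$, and let $f$ be a test function. An integration by parts gives the well known inequality (see \cite{BBCG,CGWW})
\begin{equation}\label{key}
\int f^2\,\frac{-Lu}{u}\,d\mu=\int\Gamma\Big(\frac{f^2}u,u\Big)\,d\mu=\EE(f)-\int u^2\,\Gamma\Big(\frac fu\Big)\,d\mu\leq\EE(f)\,.
\end{equation}
We apply it twice. The choice $u=W$ reduces the problem to an entropy bound with an extra weighted term, in the spirit of Rosen \cite{Ros}.

\begin{proposition}\label{reduce}
Assume $(L_h)$, and assume that for all test functions with $\mu(f^2)=1$,
$$(E_h)\qquad\quad\Ent(f^2)\leq C\,\big(1+\EE(f)+\mu(|h|f^2)\big)\,.$$
Then $(HLS4)$ holds.
\end{proposition}

\begin{proof}
Let $H^1(\mu)$ be the completion of the test functions for $\|f\|^2=\EE(f)+\mu(f^2)$. It contains the constants. Since $-LW/W\geq\lambda h-b/w$ and $h$ is bounded from below, \eqref{key} and then $(E_h)$ give
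$$\mu(|h|f^2)\leq C\,\|f\|^2\qquad\textrm{and}\qquad\Ent(f^2)\leq C\,\|f\|^2\,.$$
Both inequalities extend to $H^1(\mu)$ by Fatou's lemma.

As $h\to+\infty$, the first one and Rellich's theorem show that $H^1(\mu)$ embeds compactly in $\LL^2(\mu)$. Only constants have zero energy, so the Poincar\'e inequality $\Var(f)\leq C\,\EE(f)$ follows. Now apply the second one to $f-\mu(f)$ and use Rothaus' inequality (\cite[Lemma 5.1.4]{BGL}):
\[\Ent(f^2)\leq\Ent\big((f-\mu(f))^2\big)+2\Var(f)\leq C\,\big(\EE(f)+\Var(f)\big)\leq C\,\EE(f)\,.\qedhere\]
\end{proof}

The choice $u=P_t|f|$ bounds the entropy.

\begin{lemma}\label{lemDV}
For every test function with $\mu(f^2)=1$,
$$\Ent(f^2)\leq2\,\EE(f)+\int f^2\,\ln\big((P_1|f|)^2\big)\,d\mu\,.$$
\end{lemma}

\begin{proof}
Let $u_t=P_t|f|+\varepsilon$. For $t>0$ it is smooth, $\partial_nu_t=0$ and $\partial_tu_t=Lu_t$. By \eqref{key},
$$-\frac d{dt}\int f^2\ln u_t\,d\mu=\int f^2\,\frac{-Lu_t}{u_t}\,d\mu\leq\EE(f)\,.$$
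Integrate over $(0,1)$, multiply by $2$ and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, 2)]
Write $|\nabla f|^2=\Gamma(f)$ for the Riemannian gradient. The curvature and convexity assumptions are used through the classical gradient bound (\cite[Theorem 3.2.4]{BGL}, and \cite[Chapter 3]{W14} with a boundary): for some $K\geq0$ and all bounded Lipschitz $g$,
$$|\nabla P_tg|\leq e^{Kt}\,P_t|\nabla g|\,.$$
(The logarithm of the density of $dx$ with respect to the Riemannian volume has a bounded Hessian, so it only affects $K$.)

We recall Wang's argument \cite{W97}. Let $f$ be a test function, and let $(\gamma_s)_{0\leq s\leq1}$ join $x$ to $y$ at constant speed $\ell=\dist(x,y)$. Put $g_s=P_{1-s}|f|$ and $\Phi(s)=P_s(g_s^2)(\gamma_s)$. The gradient bound for $g_s^2$ gives
$$\Phi'(s)\geq P_s\big(2|\nabla g_s|^2-2\ell e^{K}g_s|\nabla g_s|\big)(\gamma_s)\geq-\tfrac12\,\ell^2e^{2K}\,\Phi(s)\,.$$
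Hence $(P_1|f|)^2(x)\leq\exp(\frac12\ell^2e^{2K})\,P_1(f^2)(y)$. Averaging in $y$ over a fixed bounded set of positive $\mu$-measure, we get
$$(P_1|f|)^2(x)\leq e^{C(1+|x|^2)}\,\mu(f^2)\,.$$
With this bound, Lemma \ref{lemDV} gives $(E_h)$ for $h=|x|^2$. So $(HLS1)\Rightarrow(HLS4)$ by Proposition \ref{reduce}. The other implications are in 1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, 2')]
Let $\mu(f^2)=1$. By Jensen's inequality for the probability measure $f^2\mu$, and then by $(S)$,
$$\frac{p-2}2\,\Ent(f^2)-\kappa\,\mu(Vf^2)=\int f^2\ln\big(|f|^{p-2}e^{-\kappa V}\big)\,d\mu\leq\frac p2\,\ln\big(C\,(1+\EE(f))\big)\,.$$
This gives $(E_V)$, so $(HLS1')\Rightarrow(HLS4)$ by Proposition \ref{reduce}. The other implications are in 1) and 1').
\end{proof}

The proof of Theorem \ref{main} is complete. It remains to relate $(S)$ to the hypotheses used before. In the next lemma, norms and gradients are the Euclidean ones, taken with Lebesgue measure, and $A_r=\{V<r\}$.

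\begin{lemma}\label{lemS}
Let $V\to+\infty$ at infinity. Each of the following conditions implies $(S)$.
\begin{itemize}
\item[(i)] For some $p>2$, $c\geq0$ and all large $r$, $\|f\|^2_{\LL^p(A_r)}\leq Ce^{cr}\,\|f\|^2_{H^1(A_r)}$.
\item[(ii)] $|\nabla V|\leq Ce^{cV}$ for some $c\geq0$, and $H^1(D)$ embeds in $\LL^p(D)$ for some $p>2$, as it does for $D=\R^d$.
\item[(iii)] $d=1$ and $|V'|\geq v>0$ at infinity.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q=\EE(f)+\mu(f^2)$, and recall that $V$ is bounded from below.

(i) We have $\|f\|^2_{H^1(A_r)}\leq Ce^rQ$. Take $\kappa=p(c+1)/2$. Summing over large integers $r$,
$$\mu(|f|^pe^{-\kappa V})\leq C\sum_re^{-(\kappa+1)r}\int_{A_r}|f|^p\,dx\leq C\,Q^{p/2}\sum_re^{-r}\,.$$

(ii) The function $g=fe^{-(c+1/2)V}$ satisfies $\|g\|^2_{H^1(D)}\leq CQ$. The Sobolev embedding for $g$ is then $(S)$ with $\kappa=p(c+\frac12)-1$.

(iii) For large $r$, $A_r$ is an interval of length at least $1$, so (i) holds with $c=0$.
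\end{proof}

\begin{remark}
Nash and Sobolev inequalities are equivalent, with polynomial dependence between their constants (see \cite[Section 3.1]{CGWW}). So the local inequality used in the proof of \cite[Proposition 3.5]{CG} gives (i) with $c=0$, and the one used in \cite{CGMZ} gives (i) with some $c>0$. Note also that $(E_h)$ follows trivially from $(HLS4)$. Under $(L_h)$ it is thus the exact condition for the converse to hold.
\end{remark}

\section{Narrow channels.}\label{channels}

We now prove Theorem \ref{counter}. The idea is the classical one of narrow passages. Radial walls are invisible to a radial Lyapunov function, as in the example $V=r^2(2+\sin k\vartheta)$ of \cite{CGW}. But two nearby walls enclose a channel of very small measure, on which a function can live at little cost in energy.

In polar coordinates $(r,\vartheta)$ set, for $n\geq1$,
$$\varepsilon_n=\exp\big(-e^{2n^2}\big)\,,\qquad s_n=|\vartheta-2^{-n}|/\varepsilon_n\,.$$
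The sectors $\{s_n\leq3\}$ are disjoint. Fix a smooth $\omega:\R\to[0,1]$, supported in $[\frac12,3]$ and equal to $1$ on $[1,2]$. In both examples $V_0$ is the normalizing constant and $W=e^{r^2/2}$, so that
\begin{equation}\label{LW}
LW=(2+r^2-r\,\partial_rV)\,W\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{counter}]
\emph{Example a).} Let $\chi$ be smooth and non-decreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\frac12,+\infty)$. Put
$$V=V_0+r^2\Big(1+\sum_{n\geq1}\varepsilon_n^{-1}\,\chi(r-n)\,\omega(s_n)\Big)\,.$$
The sum is locally finite, so $V$ is smooth. Moreover $r\,\partial_rV\geq2(V-V_0)\geq2r^2$. This gives $V\to+\infty$, $|\nabla V|\geq2r$ and $\mu(e^{V/2})<+\infty$. By \eqref{LW}, $LW\leq(2+V_0-V)W$. Hence $LW+\frac12VW$ is bounded from above, which is $(HLS1')$.
\smallskip

\emph{Example b).} Put $V=V_0+r^2$ and $D=\{r\,\omega(s_n)<n\textrm{ for all }n\}$. This domain is star-shaped. The removed sets are disjoint and locally finite, and the radial derivative of $r\,\omega(s_n)$ is positive on their boundaries. So $\partial D$ is smooth and $\partial_nW\geq0$, which means that the reflection can only decrease $W(X_t)$. By \eqref{LW}, $LW\leq-\frac12r^2W$ for $r\geq2$. The supermartingale argument of Proposition \ref{LT} gives $(HLS2)$ with $U=\{r<2\}$. Then $(HLS1)$ follows from Theorem \ref{main}, 1).
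\smallskip

\emph{Failure of $(HLS4)$.} In both examples take the test functions
$$f_n=\omega(r-n)\,\min\big(1,(2-s_n)_+\big)\,.$$
They vanish outside the sector $\{s_n\leq2\}$, and $V\geq V_0+r^2$. Thus $\mu(f_n\neq0)\leq C\varepsilon_n$, and the radial part of $\EE(f_n)$ is at most $C\varepsilon_n$.

The angular gradient is at most $\varepsilon_n^{-1}$ and is supported in $\{r\geq n+\frac12,\ 1\leq s_n\leq2\}$. In b) this set does not meet $D$. In a) we have $V\geq V_0+r^2+\varepsilon_n^{-1}$ on it, and $\varepsilon_n^{-2}e^{-1/\varepsilon_n}\leq1$. So $\EE(f_n)\leq C\varepsilon_n$ in both cases.

The set $\{n+1\leq r\leq n+2,\ s_n\leq\frac12\}$ lies in $D$, and there $f_n=1$ and $V=V_0+r^2$. Hence $\mu(f_n^2)\geq C^{-1}\varepsilon_n\,e^{-(n+2)^2}$. By Jensen's inequality $\Ent(f^2)\geq\mu(f^2)\ln\big(1/\mu(f\neq0)\big)$. For large $n$ we conclude that
\[\frac{\Ent(f_n^2)}{\EE(f_n)}\geq C^{-1}\,e^{-(n+2)^2}\,\big(e^{2n^2}-C\big)\longrightarrow+\infty\,.\qedhere\]
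\end{proof}

\end{document}
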